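\documentclass[a4paper,12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof. \ }}
\newcommand{\qed}{\hfill $\Box$\par\medskip}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cl}{\mathop{\rm cl}\nolimits}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}
\title{\bf Whitney Numbers and Real Zeros\\ for Codes with the Rank Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rota's conjecture that the numbers of flats of a matroid form a unimodal sequence was recently disproved. We prove that its analogue in the rank metric holds in a much stronger form: for $q\geq3$, the polynomial counting the flats of the $q$-matroid of any $\F_{q^m}$-linear rank-metric code has only real zeros. We also prove that the characteristic polynomial of every loopless $q$-matroid has only real zeros if and only if $q\geq4$, and that the independence polynomial has only real zeros for every $q$. As an application, for $q\geq3$ we determine the number of minimal codewords of every such code up to an absolute constant factor.
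\end{abstract}

\section{Introduction}

Let $M=(S,\rho)$ be a loopless matroid of rank $k$, for instance the matroid of the columns of a generator matrix of a linear code. Write $I_j$ for the number of independent sets of size $j$, $W_j$ for the number of flats of rank $j$, and $\mu$ for the M\"obius function of the lattice of flats. Three classical polynomials are attached to $M$:
$$
I_M(z):=\sum_{j=0}^k I_jz^j,\qquad
\Phi_M(z):=\sum_{j=0}^k W_jz^j,\qquad
\chi_M(t):=\sum_{F}\mu(\emptyset,F)\,t^{k-\rho(F)}.
$$
The first and the third are specializations of the rank generating function, which also determines the Hamming weight enumerator of a code by Greene's identity (\cite{greene}).

In the 1970s, Rota, Heron, Mason and Welsh conjectured that the absolute values of the coefficients of these polynomials are unimodal, and even log-concave (cf.\ \cite{mason,rota}). Adiprasito, Huh and Katz (\cite{AHK}) proved this for $\chi_M$ and $I_M$, and the strongest form of Mason's conjecture on $I_M$ was proved in \cite{ALOV,BH}. For $\Phi_M$ the conjectures are false. In 2026, Larson (\cite{larson}) disproved log-concavity, and unimodality was disproved in \cite{DLLW,DLW}. Having only real zeros is a much stronger property than log-concavity. It fails for all three polynomials already for the $[4,3]$ parity check code, and the zeros of characteristic polynomials are dense in ${\mathbb C}$ (\cite{sokal}).

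Rank-metric codes go back to Delsarte (\cite{delsarte}) and Gabidulin (\cite{gabidulin}). Jurrius and Pellikaan (\cite{JP}) associated a $q$-matroid with each $\F_{q^m}$-linear rank-metric code. Shiromoto (\cite{shiromoto}) and Gorla, Jurrius, L\'opez and Ravagnani (\cite{GJLR}) extended this to Delsarte codes, and Shiromoto defined a rank generating function and proved a Greene type identity for it. The characteristic polynomial is the central object in the resulting critical problem (\cite{AB,IS}). This line of work asks which theorems on matroids and codes remain true in the rank metric. We show that, for the three polynomials above, considerably more is true than in the Hamming metric.

\begin{enumerate}
\item[(1)] If $q\geq3$ and $M$ is the $q$-matroid of an $\F_{q^m}$-linear code, then
$$W_i^2>\tfrac12q^2\,W_{i-1}W_{i+1}\qquad(0<i<k),$$
and $\Phi_M$ has only real zeros (Theorem \ref{thm:flats}). In particular, the conjectures of Rota and Mason on flats hold for these $q$-matroids.
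\item[(2)] If $q\geq4$, then $\chi_M$ has only real zeros for every loopless $q$-matroid $M$. This is false for $q=2,3$. More generally, the characteristic polynomial of a simple matroid has only real zeros whenever every line has at least five points (Theorem \ref{thm:char}).
\item[(3)] For every $q$ and every $q$-matroid $M$, $I_M$ has only real zeros, and so does a two-parameter family of specializations of the rank generating function (Theorem \ref{thm:rgf}).
\end{enumerate}
We do not decide whether $\Phi_M$ has only real zeros when $q=2$, or when $M$ does not come from a code.

The closest earlier results are the following. The characteristic polynomial of a $q$-matroid is that of an ordinary matroid (\cite{jany}), so its log-concavity follows from \cite{AHK}. Br\"and\'en and Saud Maia Leite (\cite{BS}) proved that a different polynomial, which counts chains of independent spaces, has only real zeros. De Beule and Van de Voorde (\cite{DV}) and Adriaensen and Santonastaso (\cite{AS}) bounded the number of points of a linear set, which is $W_1$ in our notation. Our proof of (1) starts from the bound of \cite{DV} on a line, and carries it to flats of every rank by the expansion of Grassmann graphs. Our proof of (2) rests on the Hodge--Riemann relations of \cite{AHK}. These relations were also used recently in \cite{DLM} to obtain a weighted inequality for flats.

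The paper is organized as follows. Section 2 fixes the notation and treats the rank generating function. Section 3 counts flats, and Section 4 deals with characteristic polynomials. In Section 5, we apply the count of flats to minimal codewords.

For standard facts on geometric lattices and their M\"obius functions, we refer to \cite[Chapter 3]{stanley}.

\section{$q$-Matroids and Rank Generating Functions}

Set $E:=\F_q^n$ and $K:=\F_{q^m}$. We write $J\leq E$ for a subspace, $\gb{n}{j}$ for the Gaussian binomial coefficient, and $[j]:=(q^j-1)/(q-1)$. For $0<j<n$,
\begin{equation}\label{eq:gauss}
\gb{n}{j}^2\Big/\left(\gb{n}{j-1}\gb{n}{j+1}\right)=\frac{[j+1]}{[j]}\cdot\frac{[n-j+1]}{[n-j]}>q^2 .
\end{equation}

\begin{defi}
{\rm (\cite{JP}) A {\em $q$-matroid} is a pair $M=(E,\rho)$, where $\rho$ is an integer-valued function on the subspaces of $E$ such that, for all $A,B\leq E$,
\begin{enumerate}
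\item[(R1)] $0\leq\rho(A)\leq\dim A$;
\item[(R2)] $\rho(A)\leq\rho(B)$ whenever $A\leq B$;
\item[(R3)] $\rho(A+B)+\rho(A\cap B)\leq\rho(A)+\rho(B)$.
\end{enumerate}
Its {\em rank} is $k:=\rho(E)$. A subspace $J$ is {\em independent} if $\rho(J)=\dim J$. The {\em closure} of $J$ is $\cl J:=\{v\in E:\rho(J+\langle v\rangle)=\rho(J)\}$, and $J$ is a {\em flat} if $\cl J=J$. We call $M$ {\em loopless} if $\{0\}$ is a flat.}
\end{defi}

The following facts are standard (\cite{BCJ,jany,JP}). Subspaces of independent spaces are independent. The closure $\cl J$ is the smallest flat containing $J$, and it has the same rank as $J$. The flats form a geometric lattice whose rank function is $\rho$ and whose meet is intersection. The function $\rho^*(J):=\dim J+\rho(J^\perp)-k$ defines the {\em dual} $q$-matroid, of rank $n-k$.

Let $I_j$ be the number of independent spaces of dimension $j$, let $W_j$ be the number of flats of rank $j$, and define $I_M$ and $\Phi_M$ as in Section 1.

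We call $M$ {\em representable} if, for some $m$, there is an $\F_q$-linear map $\varphi$ from $E$ to a $K$-vector space such that $\rho(J)$ is the dimension of the $K$-span $K\varphi(J)$. In this case $\cl J=\varphi^{-1}(K\varphi(J))$, and the restriction of $M$ to any subspace of $E$ is again representable. A $K$-linear $[n,k]$ code $C\leq K^n$ with generator matrix $G$ gives the representable $q$-matroid $M_C$ with $\varphi(v)=Gv$.

The {\em rank generating function} of \cite{shiromoto} is
$$
R_M(X_1,X_2,X_3,X_4):=\sum_{J\leq E}X_1^{k-\rho(J)}X_2^{\dim J-\rho(J)}\prod_{i=0}^{\dim J-1}(X_3-q^iX_4).
$$
For a $K$-linear code, Shiromoto's identity says that the rank weight enumerator equals $y^{n-k}R_{M_C}(q^my,1/y,x,y)$.

We locate zeros by the following criterion of Hutchinson and Kurtz.

\begin{lem}\label{lem:hutch}
{\rm (\cite{hutchinson,kurtz})} Let $c_0,\ldots,c_d$ be positive numbers with $c_i^2>4c_{i-1}c_{i+1}$ for $0<i<d$, and set $u_i:=c_{i-1}/c_i$. Then $\sum_ic_iz^i$ has exactly one zero in each of the $d$ disjoint intervals $(-2u_i,-u_i/2)$.
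\end{lem}
\pf
Set $u_0:=0$ and $u_{d+1}:=\infty$, so that $u_{i+1}>4u_i$ for $0\leq i\leq d$. Let $s>0$ satisfy $2u_i\leq s\leq u_{i+1}/2$. The terms $c_js^j$ increase up to $j=i$ and then decrease. Each neighbour of $c_is^i$ is at most $c_is^i/2$, and they cannot both be equal to it. An alternating sum of decreasing terms is bounded by its first term, so $\sum_jc_j(-s)^j$ has sign $(-1)^i$. The sign therefore changes on each of the stated intervals.
\qed

\begin{thm}\label{thm:rgf}
Let $M$ be any $q$-matroid.
\begin{enumerate}
\item[{\rm (1)}] The sequence $I_j/\gb{n}{j}$ is log-concave, and $I_M(z)$ has $k$ distinct negative zeros.
\item[{\rm (2)}] If $X_1,X_2>0$ and $X_1X_2\leq1$, then $R_M(X_1,X_2,z,0)$ has $n$ distinct negative zeros.
\end{enumerate}
\end{thm}
\pf
Fix $s\in[0,1]$, with the convention $0^0=1$, and set $\nu(J):=\dim J-\rho(J)$. For $\dim J=j<n$, let
$$x(J):=\frac{|\cl J|-q^j}{q^n-q^j}.$$
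This is the proportion of the $(j+1)$-spaces above $J$ that lie in $\cl J$. Let $e_j$ and $y_j$ be the means of $s^{\nu(J)}$ and $s^{\nu(J)}x(J)$ over all $j$-spaces. Averaging over pairs $J\leq B$ with $\dim B=j+1$ gives
\begin{equation}\label{eq:e}
e_{j+1}=e_j-(1-s)y_j .
\end{equation}
Suppose that $j<k$ and $j+1<n$. Then $\cl J\neq E$, so $x(J)<1/q$. If $B\not\leq\cl J$, then $\nu(B)=\nu(J)$ and $|\cl B|\geq q|\cl J|$, so $x(B)\geq qx(J)$. Such spaces $B$ form a proportion at least $1-1/q$ of those above $J$. Hence $y_{j+1}\geq(q-1)y_j\geq y_j$. Since $0<e_{j+1}\leq e_j$, it follows from (\ref{eq:e}) that $e_{j+2}/e_{j+1}\leq e_{j+1}/e_j$. Thus
\begin{equation}\label{eq:lc}
e_i^2\geq e_{i-1}e_{i+1}
\end{equation}
whenever $0<i<n$ and $i\leq k$.

For $s=0$ we have $e_j=I_j/\gb{n}{j}$, and (1) follows from (\ref{eq:gauss}) and Lemma \ref{lem:hutch}.

Now let $s=X_1X_2>0$. In the dual $q$-matroid, $\nu^*(J^\perp)=\nu(J)+k-\dim J$, so $e^*_{n-j}=s^{k-j}e_j$. Applying (\ref{eq:lc}) to the dual proves it for $i\geq k$ as well. The coefficient of $z^j$ in $R_M(X_1,X_2,z,0)$ is $X_1^{k-j}\gb{n}{j}e_j$, and (2) follows in the same way as (1).
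\qed

\section{Flats of Representable $q$-Matroids}

In this section, $q\geq3$ and $M=(E,\rho)$ is a representable $q$-matroid of rank $k$. For $0\leq i\leq k$, set
$$
f_i:=\min\{\dim F: F\mbox{ is a flat of rank }i\}.
$$
We shall show that the existence of one flat of dimension $f_i$ forces a constant proportion of all $i$-spaces to have a closure of that dimension.

Let $U$ be an $\F_q$-subspace of a $K$-vector space. A {\em point} of $U$ is a one-dimensional $K$-subspace $P$ with $U\cap P\neq\{0\}$, and its {\em weight} is $\dim_{\F_q}(U\cap P)$. The first lemma is due to De Beule and Van de Voorde. We include a short proof by power sums.

\begin{lem}\label{lem:line}
{\rm (\cite{DV})} Let $U$ be an $\F_q$-subspace of $K^2$ of dimension $s\geq2$ with a point $P$ of weight one. Then $U$ has at least $q^{s-1}$ points other than $P$.
\end{lem}
\pf
Set $D:=q^{s-1}-1$. For $0\leq j\leq D$, the base $q$ digits of $j$ and $D-j$ add up to $(s-1)(q-1)$. Hence the function $(x,y)\mapsto x^jy^{D-j}$ on $U$ is a product of $(s-1)(q-1)$ functions that are $\F_q$-linear. In coordinates on $U\cong\F_q^s$, it is a polynomial of degree less than $s(q-1)$. Every monomial of this polynomial has an exponent less than $q-1$, so its sum over $\F_q^s$ is zero. Therefore $\sum_{u\in U}g(u)=0$ for every form $g\in K[x,y]$ of degree $D$.

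Suppose that $U$ has at most $D$ points other than $P$. Then some product $g$ of $D$ linear forms vanishes on all of them but not on $P$. Write $U\cap P=\F_qu_0$. Since $q-1$ divides $D$, we obtain $\sum_{u\in U}g(u)=(q-1)g(u_0)\neq0$, a contradiction.
\qed

A hyperplane $L$ of an independent flat $J$ is again an independent flat, because $L\leq\cl L\leq J$ and $\rho(L)<\rho(J)$.

\begin{lem}\label{lem:local}
Let $J$ be an independent flat of dimension $i\geq1$, and let $L$ be a hyperplane of $J$. Among the $i$-spaces containing $L$, the proportion of independent flats is at least $1-(q+1)/q^2$.
\end{lem}
\pf
Since $L$ is a flat, reducing $\varphi$ modulo $K\varphi(L)$ embeds $E/L$ as an $\F_q$-subspace $U$ of a $K$-vector space. The $i$-spaces containing $L$ are independent and correspond to the one-dimensional subspaces of $U$. Such a space is a flat if and only if the corresponding point has weight one. Let $P$ be the point of weight one given by $J$.

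The two-dimensional $K$-subspaces $\Pi$ containing $P$ partition $U\setminus P$. Fix one with $s:=\dim(U\cap\Pi)\geq2$. There are $t:=q[s-1]$ one-dimensional subspaces of $U\cap\Pi$ outside $P$. Suppose that $h$ of them lie in points of weight at least two. Each such point contains at least $q+1$ of them, so Lemma \ref{lem:line} gives
$$t-h+\frac{h}{q+1}\geq q^{s-1}.$$
As $t-q^{s-1}=[s-1]-1<t/q$, we obtain $h<(q+1)t/q^2$. Summing over $\Pi$ proves the lemma.
\qed

The {\em density} of a set ${\cal A}$ of $j$-spaces is $|{\cal A}|/\gb{n}{j}$. Its {\em shadow} $\partial{\cal A}$ is the set of $(j-1)$-spaces contained in a member of ${\cal A}$. The next lemma is a standard consequence of the spectrum of the Grassmann graph.

\begin{lem}\label{lem:expand}
Let $1\leq j\leq n$, and let ${\cal A}$ be a set of $j$-spaces of density $a>0$.
\begin{enumerate}
\item[{\rm (1)}] Suppose that, for every $L\in\partial{\cal A}$, a proportion at least $\theta$ of the $j$-spaces containing $L$ belong to ${\cal A}$. Then $\theta\leq a+(1-a)/q$.
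\item[{\rm (2)}] The density of $\partial{\cal A}$ is at least $qa/(1+(q-1)a)$. In particular, it exceeds $1/2$ if $a>1/(q+1)$, and it exceeds $q/(q+1)$ if $a>1/2$.
\end{enumerate}
\end{lem}
\pf
Let $N$ be the incidence matrix of $(j-1)$-spaces against $j$-spaces. Then $N^{\rm T}N-[j]I$ is the adjacency matrix of the Grassmann graph, whose eigenvalues are $q^{t+1}[j-t][n-j-t]-[t]$ for $0\leq t\leq\min(j,n-j)$ (\cite[Theorem 9.3.3]{BCN}). Hence $N^{\rm T}N$ has the eigenvalue $[j][n-j+1]$ on constant vectors, and its eigenvalues on their orthogonal complement are at most
$$q[j-1][n-j]\leq[j][n-j+1]/q .$$
For a $(j-1)$-space $L$, let $g(L)$ be the proportion of the $j$-spaces containing $L$ that belong to ${\cal A}$. Thus $g=N{\bf 1}_{\cal A}/[n-j+1]$. It has mean $a$ and support $\partial{\cal A}$. Let $\sigma$ be the mean of $g^2$. Splitting ${\bf 1}_{\cal A}$ into its constant part and the rest gives
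$$\sigma\leq a^2+a(1-a)/q .$$
In (1) we have $\sigma\geq\theta a$. For (2), the Cauchy--Schwarz inequality shows that $\partial{\cal A}$ has density at least $a^2/\sigma$.
\qed

Set
$$
\pi_i:=\prod_{j=1}^i(1-q^{-j}),\qquad V_i:=\frac{q^{i(n-f_i)}}{\pi_i},\qquad
\delta:=\left(1-\frac{q+1}{q^2-q}\right)\left(1-\frac{1}{q^2-q}\right).
$$
The number $\delta$ increases to $1$ with $q$, and $\delta\geq5/18>1/(q+1)$. Moreover,
\begin{equation}\label{eq:prod}
\prod_{j\geq2}(1-q^{-j})\geq1-\sum_{j\geq2}q^{-j}=1-\frac{1}{q^2-q},
\end{equation}
which also shows that $\pi_i\geq\delta$. Let ${\cal A}_i$ be the set of independent $i$-spaces whose closure has dimension $f_i$.

\begin{prop}\label{prop:count}
For $0\leq i\leq k$, we have $\delta V_i\leq W_i\leq V_i$. At least $\delta V_i$ of the flats of rank $i$ have dimension $f_i$, and ${\cal A}_i$ has density at least $\delta$.
\end{prop}
\pf
We first count the flats of rank $i$ and dimension $f_i$. For $i=0$ and $i=k$ there is one such flat, and $\delta V_i=\delta/\pi_i\leq1$.

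Let $0<i<k$, and set $c:=n-f_i\geq1$. Take a flat $F$ of rank $i$ and dimension $f_i$, an independent $i$-space $J\leq F$, and a complement $X$ of $F$ in $E$. Let $M'$ be the restriction of $M$ to $E':=J\oplus X$, which has dimension $c+i$. Since $F\cap E'=J$, the space $J$ is an independent flat of $M'$. Apply Lemma \ref{lem:local} and Lemma \ref{lem:expand}(1) to the set of all $i$-dimensional independent flats of $M'$. Its density $a$ in $E'$ satisfies
$$
1-\frac{q+1}{q^2}\leq a+\frac{1-a}{q},\qquad\mbox{that is,}\qquad a\geq1-\frac{q+1}{q^2-q}.
$$
If $J'$ is one of these flats, then its closure $F'$ in $M$ satisfies $F'\cap E'=J'$. Hence $J'$ is determined by $F'$, and $\dim F'\leq i+(n-\dim E')=f_i$. By (\ref{eq:prod}), the number of flats of rank $i$ and dimension $f_i$ is therefore at least
$$
a\gb{c+i}{i}=a\,\frac{q^{ic}}{\pi_i}\prod_{j=1}^i(1-q^{-c-j})\geq\delta V_i .
$$

Now let $F$ be any flat of rank $i$, where $0\leq i\leq k$. A flat of rank $j$ inside $F$ has codimension at least $i-j$ in $F$. Choosing successively $v_{j+1}\in F\setminus\cl\langle v_1,\ldots,v_j\rangle$, we obtain at least $\pi_iq^{i\dim F}\geq\pi_iq^{if_i}$ tuples $(v_1,\ldots,v_i)$ whose span has closure $F$. There are $q^{in}$ tuples in all, so $W_i\leq V_i$. By the first part, at least $\delta q^{in}$ tuples span a member of ${\cal A}_i$. All $i$-spaces have the same number of ordered bases, so ${\cal A}_i$ has density at least $\delta$.
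\qed

\begin{prop}\label{prop:convex}
The differences $d_i:=f_i-f_{i-1}$ satisfy $1\leq d_1\leq d_2\leq\cdots\leq d_k$.
\end{prop}
\pf
Every flat of rank one properly contains the flat of rank zero, so $d_1\geq1$. Let $0<i<k$. Both ${\cal A}_{i-1}$ and ${\cal A}_{i+1}$ have density greater than $1/(q+1)$. By Lemma \ref{lem:expand}(2), the set $\partial\partial{\cal A}_{i+1}$ has density greater than $q/(q+1)$, so it meets ${\cal A}_{i-1}$. Taking closures, we obtain flats $F\leq G$ of ranks $i-1$ and $i+1$ and of dimensions $f_{i-1}$ and $f_{i+1}$. Let $H$ and $H'$ be distinct flats of rank $i$ between them. Then $H\cap H'=F$ and $H+H'\leq G$, and hence
$$2f_i\leq\dim H+\dim H'\leq f_{i-1}+f_{i+1}.$$
\qed

\begin{lem}\label{lem:mono}
The numbers $p_j:=W_j/\gb{n}{j}$ satisfy $1=p_0\geq p_1\geq\cdots\geq p_k$.
\end{lem}
\pf
For a flat $F$, let $b(F)$ be the number of independent spaces with closure $F$. Set $\omega(J):=1/b(\cl J)$ if $J$ is independent, and $\omega(J):=0$ otherwise. Then $p_j$ is the mean of $\omega$ over the $j$-spaces. Suppose that $B=J\oplus\langle v\rangle$ is independent. The map $J'\mapsto J'+\langle v\rangle$ sends independent spaces with closure $\cl J$ to independent spaces with closure $\cl B$. It is injective because $(J'+\langle v\rangle)\cap\cl J=J'$. Thus $\omega(B)\leq\omega(J)$ for every subspace $B$ and every hyperplane $J$ of $B$. Averaging over these pairs proves the lemma.
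\qed

We can now prove the main theorem.

\begin{thm}\label{thm:flats}
Let $q\geq3$, let $C$ be an $\F_{q^m}$-linear $[n,k]$ rank-metric code, and let $W_i$ be the number of flats of rank $i$ of $M_C$. Then
$$
W_i^2>\frac{q^2}{2}\,W_{i-1}W_{i+1}\qquad(0<i<k),
$$
and $\Phi_{M_C}(z)=\sum_iW_iz^i$ has $k$ distinct negative zeros.
\end{thm}
\pf
Replacing $E$ by $E/\ker\varphi$ does not change the lattice of flats, so we may assume that $f_0=0$. Fix $0<i<k$.

Suppose first that $d_{i+1}\geq2$. By Proposition \ref{prop:convex},
\begin{eqnarray*}
&&2i(n-f_i)-(i-1)(n-f_{i-1})-(i+1)(n-f_{i+1})\\
&=&2d_{i+1}+(i-1)(d_{i+1}-d_i)\ \geq\ 4 .
\end{eqnarray*}
Since $\pi_{i-1}\pi_{i+1}>\pi_i^2$, Proposition \ref{prop:count} gives
$$
\frac{W_i^2}{W_{i-1}W_{i+1}}\geq\frac{\delta^2V_i^2}{V_{i-1}V_{i+1}}>\delta^2q^4\geq\frac{25}{36}\,q^2 .
$$

Suppose next that $d_{i+1}=1$. Then $f_{i+1}=i+1$ by Proposition \ref{prop:convex}. The members of ${\cal A}_{i+1}$ are therefore independent flats, and so are the members of $\partial{\cal A}_{i+1}$. By Proposition \ref{prop:count} and Lemma \ref{lem:expand}(2), we have $p_i>1/2$. It follows from (\ref{eq:gauss}) and Lemma \ref{lem:mono} that
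$$
\frac{W_i^2}{W_{i-1}W_{i+1}}>\frac{q^2p_i^2}{p_{i-1}p_{i+1}}\geq q^2p_i>\frac{q^2}{2}.
$$
As $q^2/2>4$, the statement on zeros follows from Lemma \ref{lem:hutch}.
\qed

For $C=K^n$ we have $W_i=\gb{n}{i}$, and the ratio (\ref{eq:gauss}) tends to $q^2$ as $i$ and $n-i$ grow. Hence the constant $q^2/2$ is best possible up to a factor of two.

\section{Characteristic Polynomials and Thick Lattices}

Representability is not needed in this section. The {\em characteristic polynomial} of a $q$-matroid $M$ is
$$
\chi_M(t):=R_M(t,1,0,1)=\sum_{J\leq E}(-1)^{\dim J}q^{\binom{\dim J}{2}}t^{k-\rho(J)} .
$$
By Shiromoto's identity, $\chi_{M_C}(q^m)$ is the number of codewords of $C$ of rank $n$.

Let ${\cal L}$ be a finite geometric lattice of rank $k\geq1$, with rank function $\rho$. Write $\mu(F):=\mu(\hat0,F)$ and $w_j:=\sum_{\rho(F)=j}|\mu(F)|$. Its characteristic polynomial is
$$
\chi_{\cal L}(t):=\sum_{j=0}^k(-1)^jw_jt^{k-j}=(t-1)\sum_{j=0}^{k-1}(-1)^ja_jt^{k-1-j}.
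$$
The numbers $a_0,\ldots,a_{k-1}$ are positive, and $w_j=a_j+a_{j-1}$ with $a_{-1}=a_k=0$. If ${\cal L}$ is the lattice of flats of a loopless $q$-matroid $M$, then $\chi_M=\chi_{\cal L}$ (\cite{jany}). We write $F\lessdot G$ when $G$ covers $F$. For every atom $p\leq G$, Weisner's theorem gives
\begin{equation}\label{eq:weisner}
|\mu(G)|=\sum_{F\lessdot G,\ p\not\leq F}|\mu(F)| .
\end{equation}

\begin{defi}
{\rm Let $q\geq2$ be an integer. A geometric lattice is {\em $q$-thick} if every element of rank two lies above at least $q+1$ atoms.}
\end{defi}

The lattice of flats of a $q$-matroid is $q$-thick. Indeed, a flat of rank two is the union of the flats of rank one inside it, and an $\F_q$-vector space is not a union of $q$ proper subspaces.

\begin{lem}\label{lem:thick}
If $G$ is an element of rank $j\geq1$ in a $q$-thick lattice, then
$$\sum_{F\lessdot G}|\mu(F)|\leq\frac{[j]}{q^{j-1}}\,|\mu(G)| .$$
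\end{lem}
\pf
We construct a set $S$ of $[j]$ atoms below $G$ such that every $F<G$ lies above at most $[j-1]$ of them. For $j=1$, take $S=\{G\}$. For $j>1$, take $H\lessdot G$, such a set $S'$ for $H$, and an atom $p\leq G$ with $p\not\leq H$. The lines $p\vee p'$ with $p'\in S'$ are distinct and meet only in $p$. Let $S$ consist of $p$ and $q$ further atoms from each of these lines. Then $|S|=1+q[j-1]=[j]$.

Let $F<G$. If $p\not\leq F$, then $F$ lies above at most one atom of each line. If $p\leq F$, then $F\wedge H<H$, so $F$ lies above at most $[j-2]$ of the lines and meets the others only in $p$. As $1+q[j-2]=[j-1]$, the set $S$ has the required property in both cases.

Now sum (\ref{eq:weisner}) over the atoms in $S$. Every $F\lessdot G$ occurs at least $[j]-[j-1]=q^{j-1}$ times, and the lemma follows.
\qed

Let ${\cal L}$ have rank $d+1\geq3$. Its {\em Chow ring} is the commutative graded ${\mathbb R}$-algebra generated by elements $x_F$ of degree one, for $\hat0<F<\hat1$. The relations are that $x_Fx_G=0$ for incomparable $F$ and $G$, and that $\alpha:=\sum_{F\geq p}x_F$ does not depend on the atom $p$. Then $\beta:=\sum_{F\not\geq p}x_F$ does not depend on $p$ either. We use the following results of Adiprasito, Huh and Katz.

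\begin{prop}\label{prop:AHK}
{\rm (\cite[Section 5, Proposition 9.5, Lemmas 9.6 and 9.7]{AHK})}
There is a linear functional $\deg$ on the degree $d$ part of the Chow ring such that $\deg(x_{F_1}\cdots x_{F_d})=1$ whenever $F_1<\cdots<F_d$. It satisfies $\deg(\alpha^{d-j}\beta^j)=a_j$ for $0\leq j\leq d$, and
$$
\deg(\ell^2\beta^{d-2})\deg(\beta^d)\leq\deg(\ell\beta^{d-1})^2
$$
for every element $\ell$ of degree one.
\end{prop}

\begin{prop}\label{prop:newton}
Let ${\cal L}$ be a $q$-thick lattice of rank $k$. For $1\leq i\leq k-2$,
\begin{equation}\label{eq:newton}
a_i^2-a_{i-1}a_{i+1}\geq\frac{q^i}{[i+1]}\,a_i(a_i+a_{i-1}).
\end{equation}
In particular, $\displaystyle a_i^2>\frac{[i+1]}{[i]}\,a_{i-1}a_{i+1}>q\,a_{i-1}a_{i+1}$.
\end{prop}
\pf
Truncating ${\cal L}$ to rank $i+2$ preserves thickness and the numbers $a_0,\ldots,a_{i+1}$. So we may assume that $d=i+1$. For elements $x,y$ of degree one, set $Q(x,y):=\deg(xy\beta^{i-1})$.

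Let $\hat0<F<\hat1$, and choose an atom $p\leq F$. Then
$$\beta x_F=x_F\sum_{\hat0<H<F,\ p\not\leq H}x_H .$$
Induction on $\rho(F)$ gives $x_F\beta^{\rho(F)}=0$. Together with (\ref{eq:weisner}), a second induction shows that $x_F\beta^{\rho(F)-1}$ is a sum of $|\mu(F)|$ monomials $x_{F_1}\cdots x_{F_{\rho(F)}}$ with $F_1<\cdots<F_{\rho(F)}=F$.

Now let $\rho(F)=i$, and let $c_F\geq2$ be the number of elements covering $F$. By the preceding paragraph,
$$
Q(x_F,\beta)=0,\qquad Q(x_F,x_H)=0\ \ (H<F),\qquad Q(x_F,x_G)=|\mu(F)|\ \ (F\lessdot G).
$$
For an atom $p\not\leq F$ we have $\alpha x_F=x_Fx_{F\vee p}$, so $Q(x_F,\alpha)=|\mu(F)|$. Pairing $x_F$ with $\alpha+\beta=\sum_Hx_H$ then gives
$$Q(x_F,x_F)=-(c_F-1)|\mu(F)|.$$

Set
$$T:=\sum_{\rho(F)=i}(c_F-1)|\mu(F)|,\qquad \ell:=\alpha+\frac{w_i}{T}\sum_{\rho(F)=i}x_F .$$
Distinct elements of rank $i$ are incomparable, so $Q(\ell,\ell)=a_{i-1}+w_i^2/T$. Also $Q(\ell,\beta)=a_i$ and $Q(\beta,\beta)=a_{i+1}$. With $\Delta:=a_i^2-a_{i-1}a_{i+1}$, Proposition \ref{prop:AHK} gives $\Delta T\geq a_{i+1}w_i^2>0$. Hence
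$$
\Delta(T+w_i)\geq w_i(a_{i+1}w_i+\Delta)=w_i\,a_i\,w_{i+1}.
$$
On the other hand, Lemma \ref{lem:thick} gives
$$
T+w_i=\sum_{\rho(G)=i+1}\ \sum_{F\lessdot G}|\mu(F)|\leq\frac{[i+1]}{q^i}\,w_{i+1}.
$$
These two inequalities prove (\ref{eq:newton}). The last statement follows because $[i+1]-q^i=[i]$.
\qed

The inequality (\ref{eq:newton}) is sharp. The uniform $q$-matroid $U_{k,n}$, with $\rho(J)=\min(k,\dim J)$, is the $q$-matroid of a Gabidulin code. It has $a_i=q^{\binom{i+1}{2}}\gb{n-1}{i}$, so that $1+a_i/a_{i-1}=[n]/[i]$, and equality holds for every $i$.

\begin{thm}\label{thm:char}
\begin{enumerate}
\item[{\rm (1)}] Let ${\cal L}$ be a geometric lattice of rank $k\geq1$ in which every line has at least five points. Then $\chi_{\cal L}$ has $k$ distinct real zeros $\lambda_1>\cdots>\lambda_k=1$, and
$$\frac{a_i}{2a_{i-1}}<\lambda_i<\frac{2a_i}{a_{i-1}}\qquad(0<i<k).$$
\item[{\rm (2)}] The characteristic polynomials of all loopless $q$-matroids have only real zeros if and only if $q\geq4$.
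\end{enumerate}
\end{thm}
\pf
(1) We may assume that $k\geq2$. The lattice is $4$-thick, so $a_i^2>4a_{i-1}a_{i+1}$ by Proposition \ref{prop:newton}. Lemma \ref{lem:hutch} with $z=-1/t$ gives the zeros $\lambda_1,\ldots,\lambda_{k-1}$ in the stated intervals. Lemma \ref{lem:thick} with $G=\hat1$ gives $a_{k-1}+a_{k-2}<\frac43a_{k-1}$, and hence $\lambda_{k-1}>3/2$.

(2) For $q\geq4$, apply (1). For $q=2$, we have
$$\chi_{U_{3,4}}(t)=(t-1)(t^2-14t+56),$$
and the quadratic factor has discriminant $-28$. For $q=3$, we have
$$\chi_{U_{4,6}}(3x)=27(3x-1)(x^3-121x^2+3630x-32670),$$
and the cubic factor has discriminant $-437473080$. Both polynomials have non-real zeros.
\qed

The last example also shows that five cannot be replaced by four in Theorem \ref{thm:char}(1).

\section{Application to Minimal Codewords}

Let $C$ be a $K$-linear $[n,k]$ code with $k\geq1$. Expanding a codeword in an $\F_q$-basis of $K$ gives an $n\times m$ matrix over $\F_q$. Its column space is the {\em support} of the codeword, and the dimension of the support is the {\em rank}. A nonzero codeword is {\em minimal} if only its scalar multiples have their supports inside its support.

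\begin{thm}\label{thm:minimal}
Let $q\geq3$, and let $r$ be the largest rank of a minimal codeword of $C$. Let $N$ be the number of minimal codewords up to scalar multiples. Then
$$
\delta\,\frac{q^{(k-1)r}}{\pi_{k-1}}\leq N\leq\frac{q^{(k-1)r}}{\pi_{k-1}} .
$$
In particular, $\frac14q^{(k-1)r}<N<2q^{(k-1)r}$, and $N=(1+O(1/q))\,q^{(k-1)r}$ with an absolute implied constant. At least $\delta N$ of these codewords have rank exactly $r$.
\end{thm}
\pf
The support of a codeword $xG$ lies in $J^\perp$ if and only if $xGv=0$ for all $v\in J$. So the codewords with support in $J^\perp$ form a subcode of dimension $k-\rho(J)$. The orthogonal complement of the support of $xG$ is $\{v:xGv=0\}$, which is a flat. It follows that taking orthogonal complements of supports gives a bijection from the minimal codewords, up to scalars, to the flats of rank $k-1$. Thus $N=W_{k-1}$ and $r=n-f_{k-1}$. The theorem now follows from Proposition \ref{prop:count}, since $\delta\geq5/18$, and $\pi_{k-1}\geq5/9$ by (\ref{eq:prod}).
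\qed

\end{document}
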